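\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\diff}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Large-Time Decay for KP I]{A Short Proof of Large-Time Decay for the Kadomtsev-Petviashvili I Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

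\begin{abstract}
We give a short proof of the theorem of Donmazov, Liu, and Perry on the large-time behavior of small solutions of the KP I equation. Like theirs, our proof starts from Zhou's nonlocal Riemann-Hilbert problem. It rests on one proposition about the scattering data, which we read off from the Born series, and on two one-dimensional oscillatory integrals. The bounds are uniform in space. A brief additional argument improves the rate in the transition region from $t^{-2/3}$ to $t^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the large-time estimates of Donmazov, Liu, and Perry \cite{DLP} for small solutions of the Kadomtsev-Petviashvili I (KP I) equation
\begin{equation}
\label{KPI}
\left\{
\begin{aligned}
u_t+6uu_x+u_{xxx}&=3\diff_x^{-1}u_{yy},\\
u(0,x,y)&=u_0(x,y).
\end{aligned}
\right.
\end{equation}
This equation is integrable, with scattering problem $i\psi_y+\psi_{xx}+u\psi=0$. Its inverse scattering theory was developed by Manakov \cite{Manakov}, Segur \cite{Segur}, and Fokas and Ablowitz \cite{FA}, and was made rigorous by Zhou \cite{Zhou}; see also Fokas and Sung \cite{FS} and Sung \cite{Sung}.

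On the PDE side, Ionescu, Kenig, and Tataru \cite{IKT} proved global well-posedness in the energy space. For small, localized data, Hayashi and Naumkin \cite{HN} and Harrop-Griffiths, Ifrim, and Tataru \cite{HIT} proved that $u_x$ decays like $t^{-1}$. On the inverse scattering side, Manakov, Santini, and Takhtajan \cite{MST} derived formal asymptotics for $u$ itself, and rigorous decay estimates for $u$ were obtained in \cite{DLP}. For related work on KP II, see Kiselev \cite{Kiselev}, Wu \cite{Wu}, and Chen \cite{Chen}.

The rate of decay is governed by the phase function
\begin{equation}
\label{theta}
\theta(k)=kx-k^2y+4tk^3=\theta(\kappa)+12ta(k-\kappa)+4t(k-\kappa)^3,
\end{equation}
where
\[
\kappa=\frac{y}{12t},\qquad a=\frac1{12}\left(\frac xt-\frac{y^2}{12t^2}\right).
\]
It has two critical points when $a<0$. They merge at $a=0$, and there are none when $a>0$.

To state the theorem, we recall the hypotheses of \cite{DLP} and Zhou's solution formula. Let
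\[
v(p,y)=\frac1{2\pi}\int e^{-ipx}u_0(x,y)\,dx,
\]
so that the function $\widetilde u$ of \cite{DLP} is $\sqrt{2\pi}\,v$. The smallness conditions are
\begin{equation}
\label{small}
c\coloneqq\norm{v}_{L^1}<1,\qquad
\sqrt{2\pi}\,\norm{|p|^{-1/2}v}_{L^2}<\frac{1-c}4,\qquad
\norm{\jb{p}v}_{L^1}<1,
\end{equation}
where $\jb p=(1+p^2)^{1/2}$. The remaining hypothesis, written $u_0\in\mathbf E_{1,w}$ in \cite{DLP}, is that
\begin{equation}
\label{Ew}
\begin{gathered}
\jb x^4\jb y^5u_0,\quad \jb y^4(1-\diff_x^2)^2u_0,\quad (1-\diff_y)^2u_0\ \in L^2(\R^2),\\
\diff_x^{-1}u_0,\quad \jb y\diff_x^{-1}\diff_yu_0\ \in L^2(\R^2).
\end{gathered}
\end{equation}

After a Fourier transform in $x$, the scattering solutions $m^\pm$ satisfy
\begin{equation}
\label{m}
m^\pm(k,p,y)=\delta_0(p)+i\int_{\pm(\sgn p)\infty}^y e^{-ip(p+2k)(y-y')}(v*m^\pm)(k,p,y')\,dy'.
\end{equation}
Here $\delta_0$ is the Dirac mass and $*$ is convolution in $p$. With $H$ the Heaviside function, the scattering data are\footnote{In \cite[\S3.1]{DLP} the prefactor is $-i$ for both signs. With $\mp i$, formula \eqref{recon} reduces to Fourier inversion at first order. None of our estimates depends on this sign.}
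\begin{equation}
\label{T}
T^\pm(k,k+p)=\mp iH(\pm p)\int e^{ip(p+2k)y}(v*m^\pm)(k,p,y)\,dy.
\end{equation}
They define operators, depending on $(t,x,y)$, by
\begin{gather*}
(\calT^\pm\varphi)(k)=\int e^{i(\theta(l)-\theta(k))}T^\pm(k,l)\varphi(l)\,dl,\\
\calF=\calT^++\calT^-,\qquad \calC=C_+\calT^-+C_-\calT^+,
\end{gather*}
where $C_\pm\varphi(k)=\frac1{2\pi i}\int\frac{\varphi(l)\,dl}{l-k\mp i0}$ are the Cauchy operators, which have norm one on $L^2(\R)$. The nonlocal Riemann-Hilbert problem is
\begin{equation}
\label{RHP}
\mu=1+\calC\mu,\qquad \mu-1\in L^2(\R).
\end{equation}
Zhou's reconstruction formula \cite[(4.27)]{Zhou}, applied to the time-evolved data $e^{4it(l^3-k^3)}T^\pm(k,l)$, gives the solution of \eqref{KPI} as
\begin{equation}
\label{recon}
u(t,x,y)=\frac1\pi\,\diff_xQ,\qquad Q=\int(\calF\mu)(k)\,dk.
\end{equation}
We read this integral as $\lim_{N\to\infty}\int_{-N}^N$, and we will show that the limit and its $x$-derivative exist.

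The representation \eqref{m}--\eqref{recon} of the solution is the starting point of \cite{DLP}. We also take it as given. Apart from it we use only classical analysis, and no estimate from \cite{DLP} is assumed. We will prove:

\begin{theorem}
\label{thm:main}
Suppose that $u_0$ satisfies \eqref{small} and \eqref{Ew}. There is a constant $C$, depending only on $u_0$, such that for all $0<\delta\le1$, $t\ge1$, and $(x,y)\in\R^2$,
\begin{equation}
\label{main}
|u(t,x,y)|\le C
\begin{cases}
\delta^{-2}\,t^{-3/2},& a>\delta,\\
t^{-2/3},& |a|\le\delta,\\
\delta^{-1/2}\,t^{-1},& a<-\delta.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Add the bounds of Theorems \ref{thm:u1} and \ref{thm:u2}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{DLP}, which gives the rates $o(t^{-1})$, $O(t^{-2/3})$, and $O(t^{-1})$ in the three regions under the same hypotheses. Our estimates do not use the third condition in \eqref{small} or the second line of \eqref{Ew}.
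\end{remark}

The method also gives the full linear rate in the transition region. To our knowledge this is new. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:sharp}
Under the same hypotheses, $\norm{u(t)}_{L^\infty(\R^2)}\le Ct^{-1}$ for $t\ge1$.
\end{theorem}

From \cite{DLP} we keep the splitting of $u$ into a local and a nonlocal term, the reduction of \eqref{RHP} to $L^2$ bounds on $\calC1$ and $\diff_x\calC1$, and the use of the Airy function as the Fourier transform of $e^{i\theta}$. In \cite{DLP}, each resulting integral is localized near the critical points and treated separately in each region. This requires up to three derivatives of $T^\pm$, and hence a series of weighted estimates on $m^\pm$ and its derivatives. Three observations replace that analysis.

\begin{enumerate}
\item In each term of the Born series for $T^\pm(k,k+p)$, the variable $k$ appears only in a factor $e^{iks}$. The $k$-integral in the local term is therefore an exact Fresnel integral.
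\item The same series shows that $p\,\diff_p[T^\pm(k,k+p)]$ is bounded uniformly in $k$.
\item The nonlocal term is a sum of two $L^2$ pairings. After one integration by parts, every factor is controlled by the $L^2_k$ norm of $\int_k^{k+p}e^{i\theta}$. This norm vanishes at $p=0$ fast enough to absorb the factor $1/p$ coming from (2).
\end{enumerate}

After the first step, we estimate the local term as Saut \cite{Saut} estimated the linear KP flow, by a variant of the bound on half a derivative of the Airy function (see Kenig, Ponce, and Vega \cite{KPV}). Wu \cite{Wu} also combines a Gaussian integral with an Airy integral for the local term of KP II.

The paper is arranged as follows. In \S\ref{sec:m} we write down the Born series, and in \S\ref{sec:T} we estimate it. In \S\ref{sec:recon} we bound the local and nonlocal terms. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}. Appendix \ref{app:airy} treats the two oscillatory integrals, and Appendix \ref{app:norms} derives from \eqref{Ew} the one weighted bound on $v$ that we need.

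\subsection{Notation}
Throughout, $t\ge1$ and $0<\delta\le1$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $c$ and the norms in \eqref{Ew}. We write $(\varphi,\psi)=\int\varphi\psi$, without complex conjugation, and $\calA^\top$ for the integral operator whose kernel is the transpose of the kernel of $\calA$. We denote by $W$ the space of functions of $p$ with finite norm
\[
\norm{w}_W=\sup|w|+\norm{\jb p w}_{L^1}.
\]
If $w\in W$, then $|p|^\alpha w\in L^1$ for $-1<\alpha\le1$. Finally, we set
\[
f=T^++T^-,\qquad \tau(k,p)=f(k,k+p),
\]
so that $T^\pm(k,k+p)=H(\pm p)\tau(k,p)$.

\section{Scattering Solutions}
\label{sec:m}

Write \eqref{m} as $m^\pm=\delta_0+g^\pm m^\pm$, and let $X=L^\infty_yL^2_{k,p}$. The following lemma is due to Zhou \cite{Zhou} and is also used in \cite{DLP}. We include its short proof.

\begin{lemma}
\label{lem:m}
The series $m^\pm=\sum_{n\ge0}(g^\pm)^n\delta_0$ is the unique solution of \eqref{m} with $m^\pm-\delta_0\in X$. Moreover, $\norm{\calC}_{L^2\to L^2}\le\frac12$ for all $(t,x,y)$.
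\end{lemma}

\begin{proof}
Young's inequality gives $\int\norm{v*\varphi}_{L^2_{k,p}}\,dy\le c\norm\varphi_X$, so $g^\pm$ has norm at most $c$ on $X$. For any interval $I$, Plancherel's theorem gives
\[
\int\Bigl|\int_Ie^{ip(p+2k)y}v(p,y)\,dy\Bigr|^2dk\le\frac\pi{|p|}\int|v(p,y)|^2\,dy.
\]
Thus $\norm{g^\pm\delta_0}_X\le M\coloneqq\sqrt\pi\,\norm{|p|^{-1/2}v}_{L^2}$. The first claim follows, with $\norm{m^\pm-\delta_0}_X\le M/(1-c)$. The same two inequalities, applied to \eqref{T}, give
\[
\norm{T^\pm}_{L^2(\R^2)}\le M+\frac{cM}{1-c}=\frac M{1-c}<\frac14
\]
by \eqref{small}. The left side is the Hilbert-Schmidt norm of $\calT^\pm$, which proves the second claim.
\end{proof}

Inserting the series in \eqref{T}, we obtain the Born series $\tau=\sum_{n\ge1}\tau_n$, with
\begin{equation}
\label{born}
\tau_n(k,p)=\int\sigma\, e^{i\Phi}\,V\,dp_1\cdots dp_{n-1}\,dy_1\cdots dy_n.
\end{equation}
Here $p_n=p-p_1-\dots-p_{n-1}$ and
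\[
V=\prod_{j=1}^nv(p_j,y_j),\qquad
\Phi=\sum_{j=1}^n(k_j^2-k_{j-1}^2)y_j,\qquad
k_j=k+p_1+\dots+p_j,
\]
with $k_0=k$. Indeed, the $j$th application of $g^\pm$ contributes $-(k_j^2-k^2)(y_{j+1}-y_j)$ to the phase, \eqref{T} contributes $(k_n^2-k^2)y_n$, and these add up to $\Phi$. The factor $\sigma$ collects the powers of $i$ and the oriented limits of integration. We need only two facts about it: $|\sigma|\le1$, and $\sigma$ depends only on $n$, the sign of $p$, and the signs of $p_1+\dots+p_j$ and $y_{j+1}-y_j$ for $j<n$.

\section{Estimates on Scattering Data}
\label{sec:T}

Let
\begin{equation}
\label{vstar}
v^*=\jb y^2\jb p^2|v|+\jb y\jb p|\diff_pv|+\jb y|\diff_yv|.
\end{equation}
We use \eqref{Ew} only through the following bound, which is Lemma \ref{lem:norms}:
\begin{equation}
\label{vstar.bd}
\int\norm{v^*(\cdot,y)}_W\,dy<\infty.
\end{equation}

\begin{proposition}
\label{prop:T}
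The function $\tau$ is $C^1$ for $p\ne0$. There are a function $w\in W$ and complex measures $\nu_p$ on $\R$ such that, for all $k$ and all $p\neq0$,
\begin{gather}
\label{T.k}
\tau(k,p)=\int e^{iks}\,d\nu_p(s),\qquad \int(\jb p^2+s^2)\,d|\nu_p|(s)\le w(p),\\
\label{T.p}
|p\,\diff_p\tau(k,p)|\le w(p).
\end{gather}
In particular, for $l\ne k$,
\begin{equation}
\label{symbol}
|f(k,l)|+|l-k|\,|\nabla f(k,l)|\lesssim w(l-k).
\end{equation}
\end{proposition}

\begin{proof}
The phase in \eqref{born} is affine in $k$:
\[
\Phi=\Phi|_{k=0}+ks,\qquad s=2\sum_jp_jy_j.
\]
Push forward the integrand of $\tau_n(0,p)$, regarded as a measure, by the map $s$. The sum of these measures over $n$ is $\nu_p$. To prove \eqref{T.k}, we must bound the integral of $(\jb p^2+s^2)|V|$ and sum over $n$.

On each half-line $\pm p>0$, the variable $p$ enters \eqref{born} only through $p_n$ and $l=k_n=k+p$. We may differentiate once in $k$ or $p$ under the sum and the integrals, by dominated convergence: bound the factor that depends on $p_n$ by $\sup_pv^*(p,y_n)$, and use \eqref{vstar.bd} and $c<1$. Thus $\tau$ is $C^1$.

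Now let $\Lambda=\diff_{y_1}+\dots+\diff_{y_n}$. Then $\Lambda\Phi=l^2-k^2$, and so
\[
p\,\diff_p\Phi=2lp\,y_n=(p^2+\Lambda\Phi)\,y_n.
\]
The factor $\sigma$ is unchanged when all the $y_j$ are translated together. We can therefore integrate by parts with $\Lambda$, and we obtain
\begin{equation}
\label{pdp}
p\,\diff_p\tau_n=\int\sigma e^{i\Phi}\bigl[\,p\,\diff_{p_n}V+ip^2y_nV-\Lambda(y_nV)\bigr].
\end{equation}
The bracket does not contain $k$.

We have $\jb p\le n\max_j\jb{p_j}$ and $|s|\le2n\max_j\jb{p_j}\max_j\jb{y_j}$. Hence both $(\jb p^2+s^2)|V|$ and the bracket in \eqref{pdp} are bounded by sums of $O(n^4)$ products, each obtained from $|V|$ by replacing at most two factors $|v|$ by $v^*$. Put $h_0=\int|v|\,dy$ and $h=\int v^*dy$. Then $h_0\le h$, $h\in W$, and $\norm{h_0}_{L^1}=c$. On integrating, we find that \eqref{T.k} and \eqref{T.p} hold with
\[
w=C\Bigl(h+\sum_{n\ge2}n^4\;h*h*\underbrace{h_0*\dots*h_0}_{n-2}\Bigr).
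\]
By Young's inequality and $\jb p\le\sum_j\jb{p_j}$, each term belongs to $W$, with norm $O(n^5c^{n-3})$ for $n\ge3$. Since $c<1$, we have $w\in W$.

Finally, \eqref{T.k} gives $|\tau|+|p\,\diff_k\tau|\lesssim w(p)$. As $\diff_lf=\diff_p\tau$ and $\diff_kf=\diff_k\tau-\diff_p\tau$, estimate \eqref{symbol} follows.
\end{proof}

\section{The Reconstruction Formula}
\label{sec:recon}

Following \cite{DLP}, we split \eqref{recon} as $u=u_1+u_2$, where
\[
u_1=\frac1\pi\,\diff_x\int\calF1\,dk,\qquad
u_2=\frac1\pi\,\diff_x\int\calF(\mu-1)\,dk
\]
are the local and the nonlocal term.

\subsection{The Local Term}

\begin{theorem}
\label{thm:u1}
We have $|u_1|\lesssim t^{-1}$ for all $a$, and $|u_1|\lesssim\delta^{-3/4}t^{-3/2}$ for $a>\delta$.
\end{theorem}

\begin{proof}
Let $Q_0=\int\calF1\,dk$. By \eqref{theta},
\[
\theta(k+p)-\theta(k)=S(p)+12tp\,(k-k_*)^2,
\]
where $S(p)=t(p^3+12ap)$ and $k_*=\kappa-p/2$. We insert \eqref{T.k} in $Q_0$ and integrate first in $k$. The integral of $e^{i(12tp(k-k_*)^2+ks)}$ over an interval is $O(|tp|^{-1/2})$ by van der Corput's lemma \eqref{vdC}. It converges to a Fresnel integral as the interval exhausts $\R$. Since $|p|^{-1/2}w\in L^1$, dominated convergence gives
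\begin{equation}
\label{Q0}
Q_0=\sqrt{\frac\pi{12t}}\int\frac{e^{iS(p)+\frac{i\pi}4\sgn p}}{|p|^{1/2}}
\left(\int e^{ik_*s}\,e^{-is^2/(48tp)}\,d\nu_p(s)\right)dp.
\end{equation}
Only $S$ depends on $x$, and $\diff_xS=p$. Since $|p|^{1/2}w\in L^1$, we may differentiate under the integral.

By \eqref{T.k}, the inner integral differs by at most $w(p)/(48t|p|)$ from
\[
b(p)\coloneqq\tau(k_*,p)=f(\kappa-p/2,\kappa+p/2).
\]
Therefore
\[
|u_1|\lesssim t^{-1/2}\sum_\pm\Bigl|\int_{\pm p>0}e^{iS(p)}|p|^{1/2}b(p)\,dp\Bigr|
+t^{-3/2}\int|p|^{-1/2}w(p)\,dp.
\]
By \eqref{symbol}, $|b|+|pb'|\lesssim w$, uniformly in $\kappa$. As $S$ is odd, Lemma \ref{lem:half} applies on both half-lines and gives the result.
\end{proof}

\subsection{The Nonlocal Term}

All the decay in this term comes from one quantity. Set
\[
G(k,p)=\int_k^{k+p}e^{i\theta(l)}\,dl,\qquad
\beta=\sup_{p\ne0}\frac{\norm{G(\cdot,p)}_{L^2}}{|p|^{1/4}+|p|^{1/2}}.
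\]
Lemma \ref{lem:beta} shows that
\begin{equation}
\label{beta}
\beta^2\lesssim t^{-2/3}\jb{t^{2/3}a}^{-1/2}\quad\text{for all }a,\qquad
\beta^2\lesssim\delta^{-2}t^{-3/2}\quad\text{for }a>\delta.
\end{equation}

\begin{theorem}
\label{thm:u2}
We have $|u_2|\lesssim\beta^2$. In particular, $u_2$ obeys the bounds \eqref{main}.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}
\label{lem:T1}
Let $\calA$ be one of $\calT^\pm$ and $(\calT^\pm)^\top$. Then $x\mapsto\calA1$ is differentiable in $L^2$, and
\[
\norm{\calA1}_{L^2}+\norm{\diff_x\calA1}_{L^2}\lesssim\beta.
\]
Also, $x\mapsto\calA$ is differentiable in operator norm, and $\norm{\diff_x\calA}_{L^2\to L^2}\lesssim1$.
\end{lemma}

\begin{proof}
For $\rho\in C^1(\R)$ with bounded derivative, let $\calA_\rho$ be the operator whose kernel is that of $\calA$ multiplied by $\rho(l-k)$. If $\calA=\calT^+$, then
\begin{align*}
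e^{i\theta(k)}(\calA_\rho1)(k)
&=\int_0^\infty\diff_pG(k,p)\,\rho(p)\tau(k,p)\,dp\\
&=-\int_0^\infty G(k,p)\,\diff_p\bigl(\rho(p)\tau(k,p)\bigr)\,dp.
\end{align*}
The boundary term at $0$ vanishes because $|G|\le|p|$. The one at infinity vanishes along a sequence, because $G(k,\cdot)$ is bounded and $\rho\tau$ is integrable in $p$. By \eqref{symbol} and Minkowski's inequality,
\begin{equation}
\label{Arho}
\norm{\calA_\rho1}_{L^2}\lesssim\beta\int\bigl(|p|^{1/4}+|p|^{1/2}\bigr)
\left(|\rho'(p)|+\frac{|\rho(p)|}{|p|}\right)w(p)\,dp.
\end{equation}
The same argument applies to $\calT^-$. For the transposes, we fix $l$, put $k=l-p$, and use the primitive $\overline{G(l-p,p)}$ of $e^{-i\theta(l-p)}$. This again gives \eqref{Arho}, since \eqref{symbol} controls both derivatives of $f$. In every case, Young's inequality also gives $\norm{\calA_\rho}_{L^2\to L^2}\le\norm{\rho w}_{L^1}$.

Since $w\in W$, the choices $\rho=1$ and $\rho=ip$ give the stated bounds. For differentiability, take $\rho=(e^{i\eps p}-1)/\eps-ip$. Then $|\rho'|+|\rho/p|$ is at most $4$ and tends to zero pointwise as $\eps\to0$, so dominated convergence applies.
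\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u2}]
By Lemmas \ref{lem:m} and \ref{lem:T1}, problem \eqref{RHP} has a unique solution, and
\[
\mu-1=(I-\calC)^{-1}\calC1,\qquad
\diff_x\mu=(I-\calC)^{-1}\bigl(\diff_x\calC1+(\diff_x\calC)(\mu-1)\bigr).
\]
Hence
\begin{equation}
\label{mu}
\norm{\mu-1}_{L^2}+\norm{\diff_x\mu}_{L^2}\lesssim\beta.
\end{equation}

Next, for every $\varphi\in L^2$,
\begin{equation}
\label{fubini}
\int\calF\varphi\,dk=(\calF^\top1,\varphi).
\end{equation}
Indeed, the difference between $\int_{-N}^N\calF\varphi\,dk$ and $\int_{-N}^N\varphi\,\calF^\top1\,dl$ involves only pairs $(k,l)$ with $|l-k|\ge\bigl||l|-N\bigr|$. Since $\jb pw\in L^1$, it is bounded by a constant times $\int|\varphi(l)|\jb{|l|-N}^{-1}dl$, which tends to zero as $N\to\infty$.

Taking $\varphi=\mu-1$ and differentiating, we get
\begin{equation}
\label{u2}
\pi u_2=(\diff_x\calF^\top1,\,\mu-1)+(\calF^\top1,\,\diff_x\mu).
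\end{equation}
Each of the four factors is $O(\beta)$ in $L^2$, by Lemma \ref{lem:T1} and \eqref{mu}.
\end{proof}

\section{The Transition Region}
\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. By Theorem \ref{thm:u1}, it remains to show that $|u_2|\lesssim t^{-1}$ for all $a$. Let $K$ be the function $K(k)=k-\kappa$, and let $D=\diff_x+iK$. The operator $D$ commutes with $\calT^\pm$, a fact that underlies the dressing method of Zakharov and Manakov \cite{ZM}. We use it to trade the $x$-derivatives in \eqref{u2} for a factor of $K$.

\begin{lemma}
\label{lem:TK}
If $\calA$ is as in Lemma \ref{lem:T1}, then $\norm{\calA(K)}_{L^2}\lesssim t^{-2/3}\jb{t^{2/3}a}^{1/4}$.
\end{lemma}

\begin{proof}
Let $G_1(k,p)=\int_k^{k+p}Ke^{i\theta}\,dl$. For fixed $k$, it is bounded in $p$ and is $O(|p|)$ at $0$. Formula \eqref{plancherel} holds for $G_1$ with $t^{-2/3}\Ai^2$ replaced by $t^{-4/3}(\Ai')^2$. Since $|\Ai'(r)|\lesssim\jb r^{1/4}$ by \cite[\S9.7]{DLMF},
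\begin{align*}
\norm{G_1(\cdot,p)}_{L^2}^2
&\lesssim t^{-4/3}\jb{t^{2/3}a}^{1/2}\int(1+|\xi|^{1/2})\frac{\sin^2(p\xi/2)}{\xi^2}\,d\xi\\
&\lesssim t^{-4/3}\jb{t^{2/3}a}^{1/2}\bigl(|p|+|p|^{1/2}\bigr).
\end{align*}
Now repeat the proof of \eqref{Arho} with $\rho=1$ and with $G_1$ in place of $G$.
\end{proof}

\begin{lemma}
\label{lem:id}
With $Q$ as in \eqref{recon},
\begin{equation}
\label{id}
\pi u_2=i\bigl(\calF^\top1,\,(I-\calC)^{-1}\calC(K)\bigr)-i\bigl(\calF^\top(K),\,\mu-1\bigr)-\frac{Q^2}{2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_n=\calC^n1$ and $Q_n=\int\calF\mu_n\,dk$. We claim that
\begin{equation}
\label{Dmu}
D\mu_n=i\,\calC^n(K)-\frac1{2\pi}\sum_{j=0}^{n-1}Q_j\,\mu_{n-1-j}.
\end{equation}
This is clear for $n=0$. Assume it for $n$, and let $\varphi$ be either of $\calT^\pm\mu_n$. By Lemmas \ref{lem:T1} and \ref{lem:TK}, the functions $\varphi$, $\diff_x\varphi$, and $D\varphi=\calT^\pm D\mu_n$ belong to $L^2$. Hence $K\varphi\in L^2$. For such $\varphi$, the definition of the Cauchy operators gives
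\[
DC_\mp\varphi=C_\mp D\varphi-\frac1{2\pi}\int\varphi\,dk.
\]
Adding the two cases, we get $D\mu_{n+1}=\calC D\mu_n-Q_n/2\pi$, which proves the claim.

We sum \eqref{Dmu} over $n\ge1$. All the series converge in $L^2_{\mathrm{loc}}$, by $\norm\calC\le\frac12$ and \eqref{fubini}, and we obtain
\begin{equation}
\label{Dmu.sum}
D(\mu-1)=i(I-\calC)^{-1}\calC(K)-\frac Q{2\pi}\,\mu.
\end{equation}

Next, $\diff_x\calF^\top1=iK\calF^\top1-i\calF^\top(K)$. It follows that $K\calF^\top1\in L^2$, so that $\calF^\top1\in L^1$, and that \eqref{u2} can be written as
\[
\pi u_2=\bigl(\calF^\top1,\,D(\mu-1)\bigr)-i\bigl(\calF^\top(K),\,\mu-1\bigr).
\]
The derivation of \eqref{Q0} is unchanged if we truncate $l$ in place of $k$. Thus $(\calF^\top1,1)=Q_0$, and $(\calF^\top1,\mu)=Q$ by \eqref{fubini}. Inserting \eqref{Dmu.sum} now gives \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
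By Lemmas \ref{lem:T1} and \ref{lem:TK} and estimate \eqref{mu}, the first two terms of \eqref{id} are bounded by a constant times $\beta\,t^{-2/3}\jb{t^{2/3}a}^{1/4}$. This is $O(t^{-1})$ by \eqref{beta}. For the last term, \eqref{Q0} and \eqref{fubini} give $|Q|\lesssim t^{-1/2}+\beta^2\lesssim t^{-1/2}$.
\end{proof}

\appendix

\section{Airy-Type Integrals}
\label{app:airy}

We use two classical facts. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that, if $S$ is smooth and real and $|S''|\ge\lambda>0$ on a bounded interval $I$, then
\begin{equation}
\label{vdC}
\Bigl|\int_Ie^{iS}\varphi\Bigr|\lesssim\lambda^{-1/2}\Bigl(\sup_I|\varphi|+\int_I|\varphi'|\Bigr).
\end{equation}
The Airy function $\Ai(r)=\frac1{2\pi}\int e^{i(l^3/3+rl)}dl$ satisfies $|\Ai(r)|\lesssim\jb r^{-1/4}$ for all real $r$, and $|\Ai(r)|\lesssim r^{-1}$ for $r>0$ \cite[\S9.7]{DLMF}.

\begin{lemma}
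\label{lem:half}
Let $S(p)=t(p^3+12ap)$. Suppose that $b\in C^1(0,\infty)$, that $p^{1/2}b\in L^1$, and that $|b|+|pb'|\le1$. Then $J=\int_0^\infty e^{iS}p^{1/2}b\,dp$ satisfies
\[
|J|\lesssim t^{-1/2}\quad\text{for all }a,\qquad |J|\lesssim t^{-1}a^{-3/4}\quad\text{for }a>0.
\]
\end{lemma}

\begin{proof}
We have $S'=3t(p^2+4a)$ and $S''=6tp$. On an interval $I$ where $|S'|\ge tp^2$, we have $|pS''|\le6|S'|$, so an integration by parts gives
\begin{equation}
\label{ibp}
\Bigl|\int_Ie^{iS}p^{1/2}b\,dp\Bigr|\lesssim\sup_I\frac{p^{1/2}}{|S'|}+\int_I\frac{dp}{p^{1/2}|S'|}.
\end{equation}
If $a>0$, we take $I=(0,\infty)$ and obtain the second bound.

For general $a$, the interval $(0,t^{-1/3})$ contributes at most $t^{-1/2}$. Let $r=2|a|^{1/2}$. The part of $[t^{-1/3},\infty)$ outside $[r/2,2r]$ consists of at most two intervals, on which $|S'|\ge tp^2$. By \eqref{ibp}, they contribute $O(t^{-1/2})$. On the remaining interval $S''\ge3tr$, so \eqref{vdC} gives $O((tr)^{-1/2}r^{1/2})=O(t^{-1/2})$.
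\end{proof}

\begin{lemma}
\label{lem:beta}
The estimates \eqref{beta} hold.
\end{lemma}

\begin{proof}
Let $z=12ta$. Up to sign, $G(\cdot,p)$ is the convolution of $e^{i\theta}$ with the indicator function of an interval of length $|p|$. By \eqref{theta} and Plancherel's theorem,
\begin{equation}
\label{plancherel}
\norm{G(\cdot,p)}_{L^2}^2=C\int t^{-2/3}\Ai^2\left(\frac{z+\xi}{(12t)^{1/3}}\right)\frac{\sin^2(p\xi/2)}{\xi^2}\,d\xi
\end{equation}
with an absolute constant $C$. The last factor has integral $\pi|p|/2$, so $\beta^2\lesssim t^{-2/3}$.

Now let $z\ne0$. The region $|\xi|\le|z|/2$ contributes $O(|p|\,|tz|^{-1/2})$ to \eqref{plancherel}, and $O(|p|z^{-2})$ if $z>0$. For $\gamma\in\{\frac12,1\}$ we have $\sin^2(p\xi/2)\le|p\xi|^\gamma$. The remaining region therefore contributes at most a constant times
\[
t^{-1/2}|p|^\gamma\int_{|\xi|>|z|/2}|z+\xi|^{-1/2}|\xi|^{\gamma-2}\,d\xi
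\lesssim t^{-1/2}|p|^\gamma|z|^{\gamma-3/2}.
\]
With $\gamma=1$ we get $\beta^2\lesssim t^{-1}|a|^{-1/2}$, which completes the first estimate. With $\gamma=\frac12$ and $a>0$ we get $\beta^2\lesssim(ta)^{-2}+t^{-3/2}a^{-1}$, which gives the second.
\end{proof}

\section{Weighted Norms of the Initial Data}
\label{app:norms}

\begin{lemma}
\label{lem:norms}
If \eqref{Ew} holds, then the function $v^*$ in \eqref{vstar} satisfies \eqref{vstar.bd}.
\end{lemma}

\begin{proof}
We have $\norm\varphi_W\lesssim\norm{\jb p^2\varphi}_{L^2}+\norm{\varphi'}_{L^2}$. By the Cauchy-Schwarz inequality in $y$, it is enough to show that the functions
\[
\jb y^4\jb p^{4-j}\diff_p^jv\quad(0\le j\le4),\qquad
\jb y^2\jb p^2\diff_yv,\qquad \jb y^2\diff_p\diff_yv
\]
belong to $L^2(\R^2)$. We prove the necessary inequalities by integration by parts. They extend from test functions by truncation and mollification in the variable concerned.

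Let $N_j=\norm{\jb y^4\jb p^{4-j}\diff_p^jv}_{L^2}$. By \eqref{Ew} and Plancherel's theorem, $N_0$ and $N_4$ are finite. Integration by parts in $p$ gives $N_j^2\le N_{j-1}(N_{j+1}+6N_j)$ for $j=1,2,3$. Thus $N_j\le\eps N_{j+1}+C_\eps N_{j-1}$ for every $\eps>0$, and hence $N_1+N_2+N_3\lesssim N_0+N_4$.

For a weight $\omega>0$ with $|\diff_y\omega|\lesssim\omega$, integration by parts in $y$ gives
\[
\norm{\omega\,\diff_y\varphi}_{L^2}^2\lesssim\norm{\omega^2\varphi}_{L^2}\norm{(1-\diff_y)^2\varphi}_{L^2}.
\]
The choices $\varphi=v$, $\omega=\jb y^2\jb p^2$ and $\varphi=u_0$, $\omega=\jb y^2\jb x$ control the last two functions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen}
X. Chen, \emph{Scattering for the KP-II equation}, preprint, arXiv:2610.13753.

\bibitem{DLP}
S. Donmazov, J. Liu, and P. Perry, \emph{Large-time asymptotics for the Kadomtsev-Petviashvili I equation}, preprint, arXiv:2409.14480.

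\bibitem{FA}
A. S. Fokas and M. J. Ablowitz, \emph{On the inverse scattering of the time-dependent Schr\"odinger equation and the associated Kadomtsev-Petviashvili (I) equation}, Stud. Appl. Math. \textbf{69} (1983), 211--228.

\bibitem{FS}
A. S. Fokas and L.-Y. Sung, \emph{The Cauchy problem for the Kadomtsev-Petviashvili-I equation without the zero mass constraint}, Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 113--138.

\bibitem{HIT}
B. Harrop-Griffiths, M. Ifrim, and D. Tataru, \emph{The lifespan of small data solutions to the KP-I}, Int. Math. Res. Not. IMRN (2017), no. 1, 1--28.

\bibitem{HN}
N. Hayashi and P. I. Naumkin, \emph{Large time asymptotics for the Kadomtsev-Petviashvili equation}, Comm. Math. Phys. \textbf{332} (2014), 505--533.

\bibitem{IKT}
A. D. Ionescu, C. E. Kenig, and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

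\bibitem{KPV}
C. E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{Kiselev}
O. M. Kiselev, \emph{Asymptotics of solutions of multidimensional integrable equations and their perturbations}, Sovrem. Mat. Fundam. Napravl. \textbf{11} (2004), 3--149.

\bibitem{Manakov}
S. V. Manakov, \emph{The inverse scattering transform for the time-dependent Schr\"odinger equation and Kadomtsev-Petviashvili equation}, Phys. D \textbf{3} (1981), 420--427.

\bibitem{MST}
S. V. Manakov, P. M. Santini, and L. A. Takhtajan, \emph{Asymptotic behavior of the solutions of the Kadomtsev-Pyatviashvili equation (two-dimensional Korteweg-de Vries equation)}, Phys. Lett. A \textbf{75} (1980), 451--454.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Saut}
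J.-C. Saut, \emph{Remarks on the generalized Kadomtsev-Petviashvili equations}, Indiana Univ. Math. J. \textbf{42} (1993), 1011--1026.

\bibitem{Segur}
H. Segur, \emph{Comments on inverse scattering for the Kadomtsev-Petviashvili equation}, AIP Conf. Proc. \textbf{88} (1982), 211--228.

\bibitem{Stein}
E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Sung}
L.-Y. Sung, \emph{Square integrability and uniqueness of the solutions of the Kadomtsev-Petviashvili-I equation}, Math. Phys. Anal. Geom. \textbf{2} (1999), 1--24.

\bibitem{Wu}
D. Wu, \emph{Long time asymptotics for the KPII equation}, preprint, arXiv:2509.02907.

\bibitem{ZM}
V. E. Zakharov and S. V. Manakov, \emph{Construction of higher-dimensional nonlinear integrable systems and of their solutions}, Funct. Anal. Appl. \textbf{19} (1985), 89--101.

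\bibitem{Zhou}
X. Zhou, \emph{Inverse scattering transform for the time dependent Schr\"odinger equation with applications to the KPI equation}, Comm. Math. Phys. \textbf{128} (1990), 551--564.

\end{thebibliography}

\end{document}
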